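\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm,totalwidth=14.5 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\lt{\langle}
\def\gt{\rangle}
\def\ol{\overline}
\DeclareMathOperator{\re}{Re}

\title{On the Gerritzen-Grauert theorem with two rational subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The Gerritzen-Grauert theorem says that a locally closed immersion of affinoid spaces becomes a Runge immersion over finitely many rational subdomains. We prove that two subdomains always suffice, and that they can be chosen to cut out on the source the Laurent covering generated by a single function. This holds for dagger affinoid spaces over every complete non-trivially valued field, with a proof that is the same for archimedean and non-archimedean fields. It also holds for the affinoid spaces of Tate and Berkovich. In particular, every non-archimedean affinoid subdomain is the union of one Weierstrass subdomain and one rational subdomain. Over $\R$ and $\C$ both subdomains in the theorem can be taken to be Weierstrass. The number two is optimal over each of these fields.

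\section*{Notation}

\begin{itemize}
\item $k$ is a complete non-trivially valued field. If it is archimedean, it is $\R$ or $\C$ with the usual absolute value. Inequalities between polyradii are read componentwise.

\item Banach algebras are commutative unital $k$-algebras with $\|1\|\le 1$, and are ultrametric if $k$ is non-archimedean. The norm of a tuple or of a matrix is the largest norm of an entry.

\item $\cM(C)$ is the Berkovich spectrum of $C$, $\cH(x)$ is the completed residue field at $x$, and $|f|_{\sup}=\max_{x\in\cM(C)}|f(x)|$. For a Banach algebra, $|f|_{\sup}=\lim\|f^m\|^{1/m}$, and $\cM(C)$ is empty only if $C=0$ (\cite{Ber}, 1.3.1 and 1.2.1). A maximum over the empty set is $0$.

\item For a Banach algebra $C$, we denote by $C\lt r^{-1}T\gt$ the completion of $C[T]$ for the norm $\sum\|c_\nu\|r^\nu$, where the sum is replaced by a maximum if $k$ is non-archimedean. If $f,g$ generate the unit ideal, then $C\lt r^{-1}f/g\gt=C\lt r^{-1}S\gt/\ol{(gS-f)}$, with the residue norm. Its spectrum is $\{|f|\le r|g|\}$, and $C[1/g]$ has dense image in it.

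\item The word \emph{affinoid} has either of two meanings. In the \emph{dagger case} it means $k$-dagger affinoid as in \cite{Bam}. In the \emph{classical case} $k$ is non-archimedean and it means $k$-affinoid as in \cite{Ber}. Strictness is not assumed. Affinoid algebras are Noetherian and their ideals are closed. We write $A\{r^{-1}T\}$ for the algebra of a relative polydisk in the chosen category, and $A_V$ for the algebra of a subdomain $V$.

\item A dagger affinoid algebra $A$ is an increasing union of Banach algebras $A_\sigma$, the images of the algebras of slightly larger polydisks under a presentation. The polynomials in the affinoid generators are dense in each $A_\sigma$, and $A\{r^{-1}T\}$ is the union of the $A_\sigma\lt\rho^{-1}T\gt$ with $\rho>r$.

\item Let $C\to E$ be a bounded morphism from a Banach algebra to a Banach or affinoid algebra. Its kernel is closed. If $e_i\in E$ and $|e_i|_{\sup}<\theta_i$, it extends uniquely to a bounded morphism $C\lt\theta^{-1}S\gt\to E$ with $S_i\mapsto e_i$. We call this \emph{substitution}.

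\item $Y(h)=\{|h|\le1\}$ and $Y(h^{-1})=\{|h|\ge1\}$. A \emph{Runge immersion} is a closed immersion followed by the embedding of a Weierstrass subdomain.
\end{itemize}

\section{Introduction}

The purpose of this paper is to determine how many rational subdomains are needed in the Gerritzen-Grauert theorem. The answer is two, whatever the dimension and the singularities of the spaces.

Gerritzen and Grauert \cite{GG} proved that, for a locally closed immersion $\phi:X\to Y$ of rigid affinoid spaces, $Y$ has a finite covering by rational subdomains over which $\phi$ is a Runge immersion (see \cite{BGR}, 7.3.5). Hence every affinoid subdomain is a finite union of rational ones. Ducros \cite{Duc} extended this consequence to non-strict subdomains, and Temkin \cite{Tem} proved the theorem for monomorphisms of Berkovich affinoid spaces. Grosse-Kl\"onne \cite{GK} transferred it to dagger spaces. Bambozzi \cite{Bam} then showed that, for dagger affinoid spaces over any $k$, including $\R$ and $\C$, finitely many such rational subdomains cover $\phi(X)$. His theorem is used in \cite{BB}. He gave separate proofs for archimedean and non-archimedean fields, and asked whether a uniform proof exists. These statements do not bound the number of subdomains, and we know of no earlier absolute bound.

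Our main result, theorem \ref{thm:main}, attaches to a monomorphism $\phi:X\to Y$ one function $h$ on $Y$ such that the covering
\[ X=X(h)\cup X(h^{-1}) \]
has the required property. If $k$ is non-archimedean, the two maps
\[ X(h)\to Y(h),\qquad X(h^{-1})\to Y(h^{-1}) \]
are Runge immersions. If $k$ is archimedean, $h$ can be taken invertible, and each half of $X$ has a Runge immersion into a Weierstrass subdomain of $Y$. The proof uses no earlier form of the Gerritzen-Grauert theorem. It treats all base fields together, so it also answers Bambozzi's question.

We now describe the sections. In section \ref{sec:mono} we pass to Banach algebras and show that density can be tested by approximating finitely many generators, pointwise and up to a fixed error. Approximation of generators is also a step of Temkin's proof; here we use Newton's method, which works over any field. Section \ref{sec:approx} contains the new argument. We exhaust the spectrum by removing finitely many small pieces of the form $\{|\zeta_j|>2\}$, and then put them back one at a time, arriving at a function $h=\sum\zeta_j^{N_j}$. The exhaustion adapts the usual peak function arguments for uniform algebras. The use of high powers to economize on functions recalls Bishop's construction of special analytic polyhedra \cite{Bis}.

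In section \ref{sec:gg} we prove the theorem and its corollaries. Among them is a normal form
\[ \{\,|f_i|\le r_i\max(1,|g|),\ i=1,\dots,e\,\} \]
for an arbitrary non-archimedean affinoid subdomain. In the last section we show that neither the number nor the type of the subdomains can be improved, using an example which goes back to Wermer \cite{Wer}. We also see that over $\C$ an affinoid subdomain need not be a finite union of rational subdomains, so that one corollary in \cite{Bam} has to be modified.

\section{Monomorphisms of affinoid spaces}\label{sec:mono}

A locally closed immersion, that is, an injective morphism which is surjective on local rings, is a monomorphism. In the dagger case the two notions are equivalent \cite{Bam}. In this section we extract from the monomorphism condition an identity between power series. It is all that we will use.

\begin{defn}\label{def:imm}
Let $A_0$ be a Banach algebra, $T=(T_1,\dots,T_n)$, and let $r_0,\rho$ be polyradii. Suppose that either $r_0<\rho$, or $k$ is non-archimedean and $r_0=\rho$. Let $F$ be a finite column of elements of $A_0\lt\rho^{-1}T\gt$ such that
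\begin{equation}\label{eq:diag}
T-T'=M(T,T')F(T)+M'(T,T')F(T')
\end{equation}
for some matrices $M,M'$ over $A_0\lt\rho^{-1}T,\rho^{-1}T'\gt$. We call
\[ A_0\to B_0=A_0\lt r_0^{-1}T\gt/\ol{(F)} \]
a \emph{Banach immersion}, and we denote by $t\in B_0^n$ the image of $T$.
\end{defn}

\begin{lemma}\label{lem:model}
Let $\cM(B)\to\cM(A)$ be a monomorphism of affinoid spaces, and write $B=A\{r^{-1}T\}/(F)$. There are a Banach immersion $A_0\to B_0$, defined by $F$, and compatible bounded morphisms $A_0\to A$ and $B_0\to B$, the latter sending $t$ to the class of $T$. In the classical case $A_0=A$ and $r=r_0=\rho$. In the dagger case $A_0$ is one of the $A_\sigma$ and $r<r_0<\rho$.
\end{lemma}
\begin{proof}
The two morphisms from $B$ to the affinoid algebra
\[ A\{r^{-1}T,r^{-1}T'\}/(F(T),F(T')) \]
agree on $A$, hence are equal. This gives (\ref{eq:diag}) in $A\{r^{-1}T,r^{-1}T'\}$ and settles the classical case. In the dagger case the finitely many series involved lie in some $A_\sigma\lt\rho^{-1}T,\rho^{-1}T'\gt$ with $\rho>r$. Take $A_0=A_\sigma$ and $r<r_0<\rho$. The morphism $A_0\lt r_0^{-1}T\gt\to B$ kills $F$ and has closed kernel, so it factors through $B_0$.
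\end{proof}

Until the end of section \ref{sec:approx} we fix a Banach immersion $A_0\to B_0$ and a dense $k$-subalgebra $R\subset A_0$.

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item A point of $\cM(B_0)$ is determined by its restriction to $R$.
\item For $x\in\cM(B_0)$ and $\delta>0$ there are $a\in R^n$ and $g\in R$ such that $g(x)\ne0$ and $|t_i(x)-a_i(x)/g(x)|<\delta$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $x,x'$ agree on $R$. They lie over the same point $y\in\cM(A_0)$. Evaluating (\ref{eq:diag}) in $\cH(x)\widehat\otimes_{\cH(y)}\cH(x')$ gives
\[ t_i(x)\otimes1=1\otimes t_i(x'). \]
The algebraic tensor product of two Banach spaces injects into the completed one (\cite{Gru}, \S3.2, in the non-archimedean case; in the archimedean case our spaces are finite dimensional). So the equality holds in the algebraic tensor product, and this forces $t_i(x)=t_i(x')\in\cH(y)$. Since $A_0[t]$ is dense in $B_0$, we get $x=x'$. Taking $x'=x$ from the start shows that $t_i(x)\in\cH(y)$ for every $x$. The fractions of elements of $R$ are dense in $\cH(y)$, which gives (2).
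\end{proof}

The next proposition says that $t$ can be recovered, by a universal formula over $A_0$, from any sufficiently good approximation.

\begin{prop}\label{prop:newton}
There are polynomials $P_1,\dots,P_q\in A_0[T]$, a polyradius $s$, and numbers $\theta,\delta>0$ such that the Banach algebras
\[ \Omega=A_0\lt s^{-1}T\gt\lt\theta^{-1}P_1,\dots,\theta^{-1}P_q\gt,\qquad
\Lambda=B_0\lt\delta^{-1}S_1,\dots,\delta^{-1}S_n\gt \]
have the following properties.
\begin{enumerate}
\item In $\Lambda$ we have $\|P_j(t+S)\|<\theta$ and $\|t_i+S_i\|\le s_i$. The last inequality is strict if $r_0<\rho$, while $s=\rho$ if $r_0=\rho$.
\item The $A_0$-morphism $\psi:\Omega\to\Lambda$ given by $T\mapsto t+S$ sends some $\tau\in\Omega^n$ to $t$.
\end{enumerate}
\end{prop}
\begin{proof}
If $r_0<\rho$, choose $r_0<s<s'<\rho$. Otherwise put $s=s'=\rho$. In both cases the derivatives of the series in (\ref{eq:diag}) converge at the polyradius $s'$. Put $G(T)=M(T,T)F(T)$, and let $G'$ be its Jacobian matrix. Differentiate (\ref{eq:diag}) with respect to $T$ and set $T'=T$. This shows that the entries of $I-G'$, like those of $G$, lie in the ideal generated by $F$ in $A_0\lt s'^{-1}T\gt$. In particular they vanish at $t$.

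Let $A_0\to E$ be a contractive morphism of Banach algebras. For $a,b,c\in E^n$ whose $i$-th entries have norm at most $s'_i$, we have
\begin{equation}\label{eq:taylor}
\|G(b)-G(c)-G'(a)(b-c)\|\le L\max(\|b-a\|,\|c-a\|)\,\|b-c\|,
\end{equation}
where $L$ depends only on $G$ and $s'$. Indeed, telescoping twice gives this estimate for a monomial $T^\nu$ with the constant $|\nu|^2s'^\nu/\min_i s_i'^2$, and in the ultrametric case the factor $|\nu|^2$ can be omitted.

Fix $0<\epsilon\le1/(2n+4L)$ such that, for all $i$, we have $s_i+2\epsilon\le s'_i$ if $r_0<\rho$, and $2\epsilon\le s_i$ if $r_0=\rho$. Suppose that $a\in E^n$ satisfies
\begin{equation}\label{eq:basin}
\|a_i\|\le s_i,\qquad\|G(a)\|\le\epsilon,\qquad\|I-G'(a)\|\le\epsilon.
\end{equation}
By (\ref{eq:taylor}), the map $b\mapsto b-G(b)$ has Lipschitz constant at most $(n+2L)\epsilon\le1/2$ on the ball $\|b-a\|\le2\epsilon$. It moves $a$ by at most $\epsilon$, so it preserves the ball. Therefore $G$ has exactly one zero in this ball.

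Put $\theta=\epsilon/2$. Let the $P_j$ be polynomials which approximate the entries of $G$ and $I-G'$ within $\epsilon/4$ in $A_0\lt s'^{-1}T\gt$. Then (\ref{eq:basin}) holds for $E=\Omega$ and $a=T$, and we call $\tau$ the resulting zero. We have $\|P_j(t)\|\le\epsilon/4$ and $\|t_i\|\le r_{0,i}$, so (1) holds for $\delta\le2\epsilon$ small enough. Thus $\psi$ exists and is contractive, and (\ref{eq:basin}) holds for $E=\Lambda$ and $a=t+S$. Both $\psi(\tau)$ and $t$ are zeros of $G$ within $2\epsilon$ of $t+S$. Hence they are equal.
\end{proof}

From now on $\delta$ is the number given by this proposition.

\begin{cor}\label{cor:test}
Let $B_0\to C$ be a bounded morphism of Banach algebras. Let $E\subset C$ be a subalgebra containing the image of $R$ and elements $a_1,\dots,a_n$ with $|a_i-t_i|_{\sup}<\delta$. Then the closure of $E$ contains the image of $B_0$.
\end{cor}
\begin{proof}
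Compose $\psi$ with the substitution $\Lambda\to C$, $S\mapsto a-t$. We obtain a bounded morphism $\Omega\to C$ with $T\mapsto a$ and $\tau\mapsto t$. As $R[T]$ is dense in $\Omega$, the $t_i$ lie in $\ol E$. Finally, $R[t]$ is dense in $B_0$.
\end{proof}

\section{Approximation on Laurent coverings}\label{sec:approx}

In this section we construct the function $h$. We first take $\cM(B_0)$ apart in finitely many steps, and then we show that each step can be undone by adding one term to $h$. No Noetherian hypothesis is needed here.

\subsection{Exhausting the spectrum}

\begin{defn}
An element $\zeta\in R$ is \emph{admissible} for a closed subset $K\subset\cM(B_0)$ if there is an $a\in R[1/\zeta]^n$ such that $|a_i(x)-t_i(x)|<\delta$ for all $i$ and all $x\in K$ with $|\zeta(x)|\ge1/2$.
\end{defn}

\begin{lemma}\label{lem:peak}
Let $K\subset\cM(B_0)$ be closed and non-empty, and let $f_1,\dots,f_m\in R$. There is a point $x\in K$ with the following property. For every open set $U$ containing
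\[ \{y\in K\mid |f_i(y)|=|f_i(x)|\text{ for all }i\}, \]
some monomial $g$ in the $f_i$ satisfies $|g(x)|>\max_{K\setminus U}|g|$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ take any $x$ and $g=1$. If $f_1$ vanishes on $K$ we may omit it. Otherwise let $K_1$ be the set where $|f_1|$ attains its maximum on $K$, and let $x\in K_1$ be given by the induction hypothesis for $K_1$ and $f_2,\dots,f_m$. Given $U$, there is a monomial $g$ with $|g(x)|>\max_{K_1\setminus U}|g|$. The compact set
\[ K^*=\{y\in K\setminus U\mid |g(y)|\ge|g(x)|\} \]
does not meet $K_1$. So $|gf_1^N|<|(gf_1^N)(x)|$ on $K^*$ for large $N$. On the rest of $K\setminus U$ this inequality holds for every $N$.
\end{proof}

\begin{prop}\label{prop:peel}
There are $\zeta_1,\dots,\zeta_l\in R$ such that, for
\[ K_0=\cM(B_0),\qquad K_j=\{x\in K_{j-1}\mid|\zeta_j(x)|\le2\}, \]
each $\zeta_j$ is admissible for $K_{j-1}$, and $K_l$ is empty.
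\end{prop}
\begin{proof}
By lemma \ref{lem:points}(1) and compactness, the functions $|f|$ with $f\in R$ define the topology of $\cM(B_0)$. By lemma \ref{lem:points}(2) we can therefore cover $\cM(B_0)$ by finitely many open sets $U_\alpha$ with two properties. They are defined by inequalities on finitely many functions $|f_1|,\dots,|f_m|$, with $f_i\in R$. On each $U_\alpha$ we have $|t_i-a_{\alpha,i}/g_\alpha|<\delta$ for all $i$, where $a_{\alpha,i},g_\alpha\in R$ and $g_\alpha$ has no zero on $U_\alpha$.

Let $\cK$ be the family of all sets $K_l$, empty or not, which come from finite sequences $(\zeta_j)$ with $\zeta_j$ admissible for $K_{j-1}$. An element which is admissible for a set is admissible for its closed subsets. Hence such sequences can be concatenated, and $\cK$ is stable under finite intersections. By compactness it is enough to prove that the intersection $K_\infty$ of all members of $\cK$ is empty.

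Suppose it is not. Take the point $x$ of lemma \ref{lem:peak} for $K_\infty$ and $f_1,\dots,f_m$, an index $\alpha$ with $x\in U_\alpha$, and a monomial $g$ with $|g(x)|>\max_{K_\infty\setminus U_\alpha}|g|$. The ratio of $\max_{K_\infty\setminus U_\alpha}|g_\alpha g^N|$ to $|(g_\alpha g^N)(x)|$ tends to $0$. The valuation of $k$ is non-trivial, so for large $N$ and a suitable $\lambda\in k^\times$ the element $\zeta=\lambda g_\alpha g^N$ satisfies
\[ |\zeta(x)|>2,\qquad |\zeta|<1/2\ \text{ on }K_\infty\setminus U_\alpha. \]
The compact set $\{|\zeta|\ge1/2\}\setminus U_\alpha$ is disjoint from $K_\infty$, hence from some $K\in\cK$. Since $g_\alpha$ is invertible in $R[1/\zeta]$, the element $\zeta$ is admissible for $K$. Then $K\cap\{|\zeta|\le2\}$ belongs to $\cK$ and does not contain $x$, a contradiction.
\end{proof}

\subsection{Adding a high power}

\begin{defn}
A \emph{disk} is a basis $(u,v)$ of the space $k+kw$ of polynomials of degree at most one in a variable $w$. It stands for the subset $\{|u|\le|v|\}$ of the projective line. Let $C$ be a Banach $B_0$-algebra. We say that $h\in R$ is a \emph{Runge function for $C$ over $(u,v)$} if $R[1/v(h)]$ has dense image in $C\lt u(h)/v(h)\gt$.
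\end{defn}

Fix a disk $(u,v)$. For $w$ in a valued extension of $k$ put
\[ \mu(w)=\max(|u(w)|,|v(w)|). \]
Since $1$ and $w$ are linear combinations of $u$ and $v$, there is a constant $\kappa\ge1$ such that
\[ \max(1,|w|)\le\kappa\,\mu(w). \]
For $E\in C[w]$ and $x\in\cM(C)$, we write $E(x,w)$ for the image of $E$ in $\cH(x)[w]$.

\begin{lemma}\label{lem:poly}
Let $C$ be a Banach $B_0$-algebra, $\zeta\in R$, and $D=C\lt2^{-1}\zeta\gt$. Let $h$ be a Runge function for $D$ over $(u,v)$. For every $b\in C$ and $\eta>0$ there are $m\ge1$ and $E\in C[w]$, of degree less than $m$, such that
\begin{enumerate}
\item $b\,v(h)^m-E(h)$ belongs to the image of $R$ in $C$;
\item $|E(x,w)|\le\eta\,\mu(w)^m$ for all $x\in\cM(D)$ and all $w\in\cH(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=u(h)$, $V=v(h)$ and $1=\alpha u+\beta v$ with $\alpha,\beta\in k$. In $D\lt U/V\gt=D\lt S\gt/\ol{(VS-U)}$ the inverse of $V$ is $\alpha S+\beta$. Choose $\gamma>0$ with $\kappa|V|_{\sup}\gamma\le\eta$. By the hypothesis and the definition of the residue norm, there are $a\in R$, $l\ge0$ and $Q\in D\lt S\gt$ such that
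\[ c(S)=b-a(\alpha S+\beta)^l-(VS-U)Q(S) \]
has norm less than $\gamma$ in $D\lt S\gt$. The image of $C[S]$ is dense in $D\lt S\gt$. So we may take $Q\in C[S]$, and then the formula defines a polynomial $c=\sum c_iS^i\in C[S]$.

Choose $m\ge2$ with $m-1\ge\max(l,1+\deg Q)$ and put
\[ E(w)=V\sum_i c_i\,u(w)^iv(w)^{m-1-i}. \]
This polynomial has degree less than $m$. In the homogenization of $c$, the factor $\alpha S+\beta$ becomes $\alpha u+\beta v=1$. The factor $VS-U$ becomes $Vu(w)-Uv(w)$, which vanishes at $w=h$. Hence $E(h)=bV^m-aV^{m-l}$, which proves (1). For $x\in\cM(D)$ we have
\[ |E(x,w)|\le|V|_{\sup}\,\gamma\,\mu(w)^{m-1}\le\eta\,\mu(w)^m. \qedhere \]
\end{proof}

The estimate (2) holds for every value of $w$, and not only for $w=h(x)$. This is what allows us to change $h$.

\begin{prop}\label{prop:step}
Let $C$ be a Banach $B_0$-algebra in which $B_0$ has dense image. Let $\zeta\in R$ be admissible for $\cM(C)\subset\cM(B_0)$, and let $h$ be a Runge function for $C\lt2^{-1}\zeta\gt$ over $(u,v)$. Then, for all large $N$,
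\[ h_N=h+\zeta^N \]
is a Runge function for $C$ over $(u,v)$.
\end{prop}
\begin{proof}
Let $b$ be one of the $t_i$, put $\eta=\delta/3$, and take $m$ and $E$ from lemma \ref{lem:poly}. We expand
\[ P(w)=b\,v(w)^m-E(w)=\sum_{j=0}^m p_j\,(w-h)^j,\qquad p_j\in C. \]
The coefficient $p_0=P(h)$ is the image of some $a_0\in R$.

Put $\Sigma=\{x\in\cM(C)\mid|\zeta(x)|\ge1/2\}$ and $\lambda=\kappa(1+|h|_{\sup})$. Since $\zeta$ is admissible, corollary \ref{cor:test} applies to the image of $R[1/\zeta]$ in $C\lt2^{-1}/\zeta\gt$. So every element of $C$ is a uniform limit on $\Sigma$ of elements of $R[1/\zeta]$. Choose $e\ge0$ and $q_1,\dots,q_m\in R$ such that
\[ |p_j-q_j/\zeta^e|\le\frac{\eta}{m\lambda^m}\quad\text{on }\Sigma. \]
None of these choices depends on $N$. For $N>e$ we define
\[ a_N=a_0+\sum_{j=1}^m q_j\,\zeta^{Nj-e}\in R. \]
As $h_N-h=\zeta^N$, in $C$ we have
\begin{equation}\label{eq:diff}
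a_N-P(h_N)=\sum_{j=1}^m(q_j-p_j\zeta^e)\,\zeta^{Nj-e}.
\end{equation}
We claim that, for large $N$, the inequalities
\begin{equation}\label{eq:two}
|a_N-P(h_N)|\le\eta\,\mu(h_N)^m,\qquad|E(h_N)|\le\eta\,\mu(h_N)^m
\end{equation}
hold at every point of $\cM(C)$.

Consider the first one. Both $1$ and $|\zeta|^N=|h_N-h|$ are at most $\lambda\mu(h_N)$. Hence on $\Sigma$ each of the $m$ terms in (\ref{eq:diff}) has absolute value at most $\eta\mu(h_N)^m/m$. Outside $\Sigma$ the right hand side of (\ref{eq:diff}) tends to $0$ uniformly, while $\mu(h_N)\ge1/\kappa$.

The second inequality holds where $|\zeta|\le2$, by lemma \ref{lem:poly}(2). Where $|\zeta|>2$ we have $|h_N|\ge2^N-|h|_{\sup}$. Since $\deg E<m$ and the coefficients of $E$ are bounded on $\cM(C)$, the quotient $|E(h_N)|/\mu(h_N)^m$ tends to $0$ uniformly there. This proves the claim.

It follows from (\ref{eq:two}) that $|a_N-b\,v(h_N)^m|\le2\eta\,\mu(h_N)^m$. On the spectrum of $C'=C\lt u(h_N)/v(h_N)\gt$ we have $\mu(h_N)=|v(h_N)|$, so there
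\[ |a_N/v(h_N)^m-b|\le2\eta<\delta. \]
For large $N$ we have such an approximation of each of $t_1,\dots,t_n$. By corollary \ref{cor:test}, the closure of the image of $R[1/v(h_N)]$ in $C'$ contains the image of $B_0$, hence that of $C$. It also contains $u(h_N)/v(h_N)$, so it is equal to $C'$.
\end{proof}

\begin{thm}\label{thm:banach}
Let $A_0\to B_0$ be a Banach immersion and $R\subset A_0$ a dense subalgebra. Given finitely many disks, there is an $h\in R$ which is a Runge function for $B_0$ over each of them.
\end{thm}
\begin{proof}
Take $\zeta_1,\dots,\zeta_l$ from proposition \ref{prop:peel}, and put $C_0=B_0$ and $C_j=C_{j-1}\lt2^{-1}\zeta_j\gt$. Then $B_0$ has dense image in $C_j$, and $\cM(C_j)=K_j$. In particular $C_l=0$, so $0$ is a Runge function for $C_l$ over every disk. Apply proposition \ref{prop:step} for $j=l,l-1,\dots,1$, each time with an exponent $N_j$ which is large enough for all the given disks. We obtain $h=\zeta_l^{N_l}+\dots+\zeta_1^{N_1}$.
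\end{proof}

\section{The Gerritzen-Grauert theorem}\label{sec:gg}

We return to a monomorphism $\phi:X=\cM(B)\to Y=\cM(A)$ of affinoid spaces. We fix $B=A\{r^{-1}T\}/(F)$ and $A_0\to B_0$ as in lemma \ref{lem:model}, and we keep the notation of proposition \ref{prop:newton}. For $R$ we take the algebra of polynomials in the affinoid generators of $A$. One more lemma is needed, to pass from approximations to Runge immersions.

\begin{lemma}\label{lem:runge}
Let $Y'=\cM(A')$ be a rational subdomain of $Y$ and $X'=\phi^{-1}(Y')=\cM(B')$. Let $a\in A'^n$ satisfy $|a_i-t_i|<\delta$ on $X'$ for all $i$. Then there is a Weierstrass subdomain $V\subset Y'$, defined by elements of $A[a_1,\dots,a_n]$, such that $\phi^{-1}(V)=X'$ and $X'\to V$ is a Runge immersion.
\end{lemma}
\begin{proof}
Choose a positive $\theta'<\theta$ which bounds the norms $\|P_j(t+S)\|$. In the dagger case choose $s''$ with $\|t_i+S_i\|\le s''_i<s_i$, and in the classical case put $s''=s$. Define
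\[ V=\{y\in Y'\mid|a_i(y)|\le s''_i,\ |P_j(a)(y)|\le\theta'\ \text{ for all }i,j\}. \]
The substitution $\Lambda\to B'$, $S\mapsto a-t$, sends $t+S$ to $a$. Hence $\phi(X')\subset V$, and we get a morphism $A_V\to B'$.

There is a bounded $A_0$-morphism $\Omega\to A_V$ with $T\mapsto a$. It comes from substitution in the dagger case, and from the presentation of $A_V$ in the classical case. The composites $\Omega\to A_V\to B'$ and $\Omega\to\Lambda\to B'$ agree on the dense subalgebra $A_0[T]$, so they are equal. Thus the image $\tau_V\in A_V^n$ of $\tau$ is sent to $t\in B'^n$.

As $|t_i|\le r_i$ on $X'$, the map $X'\to V$ factors through the Weierstrass subdomain $W=V(r^{-1}\tau_V)$. The surjection $A'\{r^{-1}T\}\to B'$ factors through $A_W$ by $T\mapsto\tau_V$. Hence $A_W\to B'$ is surjective, and $X'\to W$ is a closed immersion.
\end{proof}

\begin{thm}\label{thm:main}
Let $\phi:X\to Y=\cM(A)$ be a monomorphism of dagger or classical affinoid spaces, for instance a locally closed immersion. There are an $h\in A$, a Weierstrass subdomain $Y_1\subset Y$ and a rational subdomain $Y_2\subset Y$ such that
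\[ \phi^{-1}(Y_1)=X(h),\qquad\phi^{-1}(Y_2)=X(h^{-1}), \]
and both maps $\phi^{-1}(Y_i)\to Y_i$ are Runge immersions. Moreover:
\begin{enumerate}
\item if $k$ is non-archimedean, one can take $Y_1=Y(h)$ and $Y_2=Y(h^{-1})$, with $h$ a polynomial in the affinoid generators of $A$;
\item if $k$ is archimedean, one can take both $Y_1$ and $Y_2$ to be Weierstrass subdomains, and $h=\exp(p)$ with $p$ a polynomial in the affinoid generators of $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply theorem \ref{thm:banach} to the disks $(w,1)$ and $(1,w)$. We get $h\in R$ such that $R$ is dense in $B_0\lt h\gt$ and $R[1/h]$ is dense in $B_0\lt1/h\gt$. The map $X\to\cM(B_0)$ sends $X(h)$ and $X(h^{-1})$ into the spectra of these two algebras. Hence $t$ is approximated within $\delta$ by elements of $R$ on $X(h)$, and by elements of $R[1/h]$ on $X(h^{-1})$.

Lemma \ref{lem:runge}, applied to $Y(h)$ and $Y(h^{-1})$, gives $Y_1$ and $Y_2$. The first is defined in $Y(h)$ by elements of $A$, so it is a Weierstrass subdomain of $Y$. The second is defined in $Y(h^{-1})$ by elements $c_j/h^m$, with $c_j\in A$ and a common $m\ge1$. So it has the form
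\[ \{1\le|h^m|,\ |c_j|\le\theta_j|h^m|\text{ for all }j\}, \]
and is a rational subdomain of $Y$. This proves the main assertion for every $k$.

Suppose that $k$ is non-archimedean. A set $\{|f|\le\theta\}$ is unchanged if $f$ is modified by a function of supremum less than $\theta$. Hence a Weierstrass subdomain of a Weierstrass subdomain is a Weierstrass subdomain. So $X(h)\to Y(h)$ and $X(h^{-1})\to Y(h^{-1})$ are Runge immersions, which is (1).

Suppose that $k$ is archimedean. This time we apply theorem \ref{thm:banach} to the disks $(w+1,w-1)$ and $(w-1,w+1)$, which are the half-planes $\re w\le0$ and $\re w\ge0$. Call $p\in R$ the resulting function and put $h=\exp(p)$. On $X(h)=\{\re p\le0\}$ each $t_i$ is a uniform limit of elements of $R[1/(p-1)]$. If $c$ is real and $2c\ge|p|_{\sup}^2$, then on this set $|p+c|^2\le c^2+2c<(c+1)^2$. So the series
\[ \frac1{p-1}=-\sum_{j\ge0}\frac{(p+c)^j}{(c+1)^{j+1}} \]
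converges uniformly on $X(h)$, and there $t_i$ is a uniform limit of elements of $R$. By symmetry the same holds on $X(h^{-1})$. Now $Y(h)$ and $Y(h^{-1})$ are both Weierstrass, because $h$ is a unit of $A$. Lemma \ref{lem:runge} with $a\in R^n$ gives subdomains of them defined by elements of $A$, and these are Weierstrass subdomains of $Y$.
\end{proof}

\begin{rmk}
If $X$ and $Y$ are strict, we can take $r=(1,\dots,1)$ and choose the radii in lemma \ref{lem:runge} in $\sqrt{|k^\times|}$. Then all the subdomains are strict. So the theorem and the next two corollaries also hold for the affinoid spaces of rigid geometry.
\end{rmk}

We now apply the theorem to subdomains.

\begin{cor}\label{cor:subdomain}
Let $U$ be an affinoid subdomain of $Y$.
\begin{enumerate}
\item If $k$ is non-archimedean, $U$ is the union of a Weierstrass subdomain and a rational subdomain of $Y$.
\item If $k$ is archimedean, $U=U_1\cup U_2$, where each $U_i$ is a Weierstrass subdomain of a Weierstrass subdomain of $Y$.
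\end{enumerate}
\end{cor}
\begin{proof}
We recall why a subdomain $Z\subset V$ whose embedding is a Runge immersion is a Weierstrass subdomain. Let $W\subset V$ be Weierstrass with $A_Z=A_W/J$. The spectrum of $A_W/J^2$ is $Z$, so the universal property of $Z$ gives $J=J^2$. Hence $J$ is generated by an idempotent $e$. Choose $e'\in A_V$ with $|e-e'|<1/4$ on $W$. Then $Z=W\cap\{|e'|\le\theta\}$ for any $1/4<\theta<3/4$.

Together with theorem \ref{thm:main} this gives (2). For (1), note that a Weierstrass subdomain of $Y(h)$ can be defined by elements of $A$, and one of $Y(h^{-1})$ by elements of $A[1/h]$.
\end{proof}

\begin{cor}
If $k$ is non-archimedean, every affinoid subdomain $U\subset Y=\cM(A)$ has the form
\[ U=\{y\in Y\mid|f_i(y)|\le r_i\max(1,|g(y)|),\ i=1,\dots,e\} \]
with $f_i,g\in A$ and $r_i>0$.
\end{cor}
\begin{proof}
Fix $\pi\in k$ with $0<|\pi|<1$, and repeat the proofs of theorem \ref{thm:main} and corollary \ref{cor:subdomain} with the disks $(\pi w,1)$ and $(\pi,w)$. We get $h,c_i,d_j\in A$ and $l\ge0$ such that
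\begin{align*}
U\cap\{|\pi h|\le1\}&=\{|\pi h|\le1,\ |c_i|\le\theta_i\text{ for all }i\},\\
U\cap\{|h|\ge|\pi|\}&=\{|h|\ge|\pi|,\ |d_j|\le\theta'_j|h|^l\text{ for all }j\}.
\end{align*}
For $m\ge l$ consider the inequalities
\[ |c_i|\le\theta_i\max(1,|h^m|),\qquad|d_jh^{m-l}|\le\theta'_j\max(1,|h^m|). \]
They hold on $U$ for large $m$. Indeed, the first ones need checking only where $|h|>|\pi|^{-1}$, and the second ones only where $|h|<|\pi|$, and the $c_i$ and $d_j$ are bounded. Conversely, a point which satisfies them lies in $U$: use the first ones if $|h|\le1$, and the second ones if $|h|\ge1$. So we can take $g=h^m$.
\end{proof}

Over $\C$ we get a statement in classical terms.

\begin{cor}
Let $U\subset\C^d$ be a Stein open set and $K\subset U$ a compact $\cO(U)$-convex set. There is a polynomial $p$ such that $K\cap\{\re p\le0\}$ and $K\cap\{\re p\ge0\}$ are both polynomially convex.
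\end{cor}
\begin{proof}
Embed $U$ as a closed submanifold of some $\C^N$, and let $X$ be its intersection with a closed polydisk containing $K$. By Cartan's Theorem A, $X$ is a dagger affinoid space. Its inclusion in a large polydisk $Y\subset\C^d$ is a locally closed immersion. Take $p$ and $Y_1$ from theorem \ref{thm:main}(2), and put $X_1=X\cap\{\re p\le0\}$.

The set $Y_1$ is a polynomial polyhedron, and $X_1$ is defined by holomorphic equations in a Weierstrass subdomain of $Y_1$. Applying the Oka-Weil theorem to $Y_1$, and then to that subdomain, we see that $X_1$ is polynomially convex. By the same theorem, the elements of $\cO(U)$ are uniform limits of polynomials on $X_1$. So the polynomial hull of $K\cap X_1$ lies in $X_1$ and in the $\cO(U)$-hull of $K$, which is $K$. The other half is treated in the same way.
\end{proof}

\section{Counter-examples}

In this last section we show that the preceding statements cannot be strengthened in the obvious ways. The first example is based on the map used by Wermer \cite{Wer} over $\C$.

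\begin{exa}
\emph{Over every $k$, one rational subdomain does not suffice, even for a subdomain of a smooth surface.} Let $Y$ be the surface $xz=y(y-1)$ in a polydisk of radius $c\in|k^\times|$, $c\ge2$. Let $X$ be the unit bidisk with coordinates $a,b$, and put
\[ \phi(a,b)=(a,\ ab,\ b(ab-1)). \]
This formula identifies the affine plane with the complement of the line $\{x=0,\ y=1\}$ in the algebraic surface. The inverse is given by $a=x$ and $b=y/x=z/(y-1)$. Hence $X$ is an affinoid subdomain of $Y$. Consider the disk $\Delta=\{(x,1,0)\mid|x|\le1\}\subset Y$. Its circle $|x|=1$ is the image of the curve $(a,b)=(x,1/x)$ in $X$.

Let $V=\{|f_i|\le r_i|g|\}$ be a rational subdomain containing $\phi(X)$. Then $g\circ\phi$ is a unit on the bidisk. If $k$ is archimedean, the bidisk is simply connected. So $g$ has winding number $0$ along the circle, and has no zero on $\Delta$. If $k$ is non-archimedean, then $|g\circ\phi-\lambda|_{\sup}<|\lambda|$ for some $\lambda\in k^\times$. So $|g-\lambda|<|\lambda|$ on the circle, hence on $\Delta$, and again $g$ has no zero on $\Delta$. In both cases the maximum principle for the $f_i/g$ gives $\Delta\subset V$.

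If $X\to V$ were a Runge immersion, $b$ would be a uniform limit on $X$ of elements of $A_V$. Then some analytic function $f$ on $\Delta$ would satisfy $|1-xf|<1$ on the circle, and therefore at $x=0$. This is absurd.
\end{exa}

\begin{exa}
\emph{If $k$ is non-archimedean, Weierstrass subdomains do not suffice.} Let $X$ be the circle $|x|=1$ in the unit disk $Y$. The only Weierstrass subdomain of $Y$ which contains the Gauss point is $Y$ itself. The map $X\to Y$ is not a Runge immersion, by the last argument of the previous example.
\end{exa}

\begin{exa}\label{exa:complex}
\emph{Over $\C$, an affinoid subdomain need not be a finite union of rational subdomains.} Consider
\[ q(z)=\frac z4+\frac18\sum_{j\ge1}4^{-j}\left(\frac z2\right)^{2^j}. \]
On $|z|\le2$ this function is continuous, with $|q|<1$ and $|q'-1/4|\le1/16$. In particular it is injective. By Hadamard's gap theorem it does not continue analytically across any point of $|z|=2$. Let $Y$ be the closed unit disk. Since $q$ is biholomorphic near $|z|\le1$, the set $U=q(\{|z|\le1\})$ is a dagger affinoid subdomain of $Y$.

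Suppose that $U$ is a finite union of rational subdomains. Each boundary point of $U$ is a boundary point of one of them. So there is a non-constant meromorphic function $\Phi$ near $Y$ such that $|\Phi(q(z))|=1$ for infinitely many $z$ on the unit circle. Put $\Phi^*(w)=\ol{\Phi(\ol w)}$. The function $\Psi(z)=1/\Phi^*(q(1/z))$ is meromorphic on $|z|>1/2$. As $q$ has real coefficients, the identity theorem gives $\Phi\circ q=\Psi$ on $1/2<|z|<2$.

Choose $z_0$ with $|z_0|=2$ such that $\Phi$ is holomorphic and locally invertible at $q(z_0)$; this excludes only finitely many points. By continuity $\Psi(z_0)=\Phi(q(z_0))$. Then $\Phi^{-1}\circ\Psi$ continues $q$ across $z_0$, a contradiction.
\end{exa}

\begin{rmk}
In \cite{Bam} it is deduced from the Gerritzen-Grauert theorem that every dagger affinoid subdomain is a finite union of rational subdomains. The deduction uses that a Weierstrass subdomain of a rational subdomain is rational. This is true over non-archimedean fields, but example \ref{exa:complex} and corollary \ref{cor:subdomain} show that it fails over $\C$. The theorem of \cite{Bam} itself is not affected. In the archimedean case, corollary \ref{cor:subdomain}(2) can be used in place of that consequence.
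\end{rmk}

\end{document}
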